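\documentclass[11pt]{amsart}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\fp}{\mathfrak{p}}

\title{A relative Dobrowolski bound, uniformly in the base field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G50; Secondary 11R06, 11R37}
\begin{document}

\begin{abstract}
Let $K$ be a number field of degree $d$, and let $\alpha\neq0$ be an algebraic number, not a root of unity, of degree $D$ over the maximal abelian extension of $K$. We prove that $h(\alpha)\ge D^{-1}(4d\log eD)^{-6d-7}$. Earlier bounds of this type involve the discriminant of $K$, except when $D=1$, where Amoroso and Zannier obtained $3^{-d^2-2d-6}$. In that case we obtain $2^{-d}/(1400d^3)$, and a bound that is polynomial in $1/d$ whenever $K$ has a prime of small norm.
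\end{abstract}
\maketitle

\section{Introduction}
Lower bounds for the height of an algebraic number tend to survive when the ground field is enlarged by an abelian extension. In this article we show that such bounds hold uniformly over all ground fields of a given degree.

\subsection{The relative Lehmer problem}
Throughout, $K$ is a number field of degree $d$, with maximal abelian extension $\Kab$, and $h$ is the absolute logarithmic Weil height. The number $\alpha$ is algebraic, non-zero and not a root of unity, and $D=[\Kab(\alpha):\Kab]$.

Lehmer \cite{Leh} asked whether $h(\alpha)\gg 1/[\Q(\alpha):\Q]$, and Dobrowolski \cite{Dob} proved this up to a power of a logarithm. Amoroso and Dvornicich \cite{ADv} showed that $h(\alpha)\ge(\log5)/12$ if $\alpha\in\Q^{\mathrm{ab}}$. Amoroso and Zannier \cite{AZ1} then united the two phenomena by proving that
\[
h(\alpha)\ \ge\ \frac{c(K)}{D}\bigg(\frac{\log\log5D}{\log2D}\bigg)^{13}.
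\]
Amoroso and Delsinne \cite{ADe} lowered the power of $\log 2D$ to $4$, with a constant that involves the discriminant of $K$; see \cite{Expl} for a recent explicit version when $K=\Q$.

The field enters these proofs through its primes of local degree one, and these cannot be located in terms of $d$. For instance, there are quadratic fields in which every prime up to any given bound is inert. Is there nonetheless a bound of this kind that depends only on $d$ and $D$? Amoroso and Zannier \cite{AZ2} showed that there is when $D=1$. To our knowledge the question has remained open for $D>1$, and we answer it.

\begin{theorem}\label{thm:main}
For every number field $K$ of degree $d$, and every non-zero algebraic number $\alpha$ that is not a root of unity,
\[
h(\alpha)\ \ge\ \frac1{D\,(4d\log eD)^{6d+7}},\qquad\text{where } D=[\Kab(\alpha):\Kab].
\]
In particular $h(\alpha)\ge c(d,\epsilon)D^{-1-\epsilon}$ for every $\epsilon>0$.
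\end{theorem}

The numbers $2^{1/D}$, with $D$ odd and $K=\Q$, show that the power of $D$ is best possible.

The bound decreases with $D$, so we may replace $D$ by any upper bound for it. This gives the next two statements, the first by taking $K$ imaginary quadratic.

\begin{corollary}
Let $F$ be the field generated by the $j$-invariant of an elliptic curve with complex multiplication and the values of its Weber function at all torsion points. If $[F(\alpha):F]\le D$ then
\[
h(\alpha)\ge D^{-1}(8\log eD)^{-19},
\]
whichever curve is chosen.
\end{corollary}

\begin{corollary}
Suppose that $\alpha$ has degree $n$ over $\Q$, and that $K\subset L\subset\Q(\alpha)$ with $L/K$ abelian. Then
\[
n\,h(\alpha)\ \ge\ \frac{[L:\Q]}{(4d\log en)^{6d+7}} .
\]
\end{corollary}

Thus Lehmer's inequality holds once $[L:\Q]\ge(4d\log en)^{6d+7}$, with no condition on the discriminant of $K$.

\subsection{Numbers that are abelian over $K$}
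For $D=1$ the bound in \cite{AZ2} is $h(\alpha)>3^{-d^2-2d-6}$. We improve this for every $d$.

\begin{theorem}\label{thm:abelian}
Let $\alpha\in\Kab$ be non-zero and not a root of unity. If $K$ has a prime ideal of norm $q$ above the rational prime $p$ then
\[
h(\alpha)\ \ge\ \frac{\log q}{480\,pq\,d^4}.
\]
Consequently $h(\alpha)>1/(1400\,d^3\,2^d)$ for every $K$.
\end{theorem}

No bound larger than $(\log2)/d$ is possible, since $K$ may contain $2^{1/d}$.

\subsubsection{What we do not prove}
We do not obtain a bound that is polynomial in $1/d$ for every $K$. Nor do we make the power of $\log D$ in Theorem \ref{thm:main} independent of $d$, so for a fixed $K$ and large $D$ the bound of \cite{ADe} is stronger than ours. Both limitations come from fields in which all small primes are inert.

\subsection{The method}
Congruences between conjugates of powers of $\alpha$ force a non-zero determinant to be highly divisible, and this is incompatible with its size unless $h(\alpha)$ is large enough. The determinant is the one used by Cantor and Straus \cite{CS} to prove Dobrowolski's theorem. The use of Frobenius at primes with little ramification, and of inertia at the others, comes from \cite{ADv,AZ1}, and congruences like those of Lemma \ref{lem:local} appear in \cite{AZ2}.

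The difficulty is that inertia may multiply $\alpha$ by a $p$-power root of unity, in which case the determinant would vanish. At a prime of local degree one this can be undone by multiplying $\alpha$ by a root of unity, but at other primes it cannot in general. Proposition \ref{prop:dichotomy}, the main new step, deals with this at primes of any local degree.

\section{The determinant}

For a place $v$ of a number field $F$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $n_v=[F_v:\Q_v]/[F:\Q]$. For distinct $\beta,\beta'\in F$ and finite $v$ define
\[
\iota_v(\beta,\beta'):=\log\frac{\max(1,|\beta|_v)\max(1,|\beta'|_v)}{|\beta-\beta'|_v}\ \ge\ 0,
\qquad
\iota(\beta,\beta'):=\sum_{v\nmid\infty}n_v\,\iota_v(\beta,\beta').
\]
The last quantity does not depend on $F$. For disjoint finite sets $Y,Y'$ we let $\iota(Y,Y')$ be the sum of $\iota(y,y')$ over $Y\times Y'$.

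\begin{lemma}\label{lem:det}
Let $\beta_1,\dots,\beta_r$ be distinct algebraic numbers, and let $m_1,\dots,m_r$ be positive integers with sum $M$. Then
\[
\sum_{j<k}m_jm_k\,\iota(\beta_j,\beta_k)\ \le\ \frac{\log M}2\sum_jm_j^2+M\sum_jm_jh(\beta_j).
\]
\end{lemma}

\begin{proof}
Form the matrix with entries $\binom il\beta_j^{i-l}$, the rows indexed by $0\le i<M$ and the columns by the pairs $(j,l)$ with $0\le l<m_j$. This is a confluent Vandermonde matrix, with determinant
\[
\Delta=\pm\prod_{j<k}(\beta_j-\beta_k)^{m_jm_k}\neq0 .
\]
At a finite place this formula gives
\[
\log|\Delta|_v\le-\sum_{j<k}m_jm_k\,\iota_v(\beta_j,\beta_k)+M\sum_jm_j\log^+|\beta_j|_v .
\]
At an infinite place the column $(j,l)$ has length at most $M^{l+1/2}\max(1,|\beta_j|_v)^M$, so by Hadamard's inequality
\[
\log|\Delta|_v\le\frac{\log M}2\sum_jm_j^2+M\sum_jm_j\log^+|\beta_j|_v .
\]
Now use the product formula.
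\end{proof}

\subsection{Congruent sets}
Let $\fp$ be a prime of $K$ above $p$, of norm $q$, and let $\pi\in K$ be a uniformizer at $\fp$. In any number field containing $K$ we have
\begin{equation}\label{eq:weight}
\sum_{v\mid\fp}n_v\log\frac1{|\pi|_v}=\frac{\log q}d .
\end{equation}
Write $\|f\|_v$ for the largest absolute value of a coefficient of the polynomial $f$. If $f=a\prod_{y\in Y}(X-y)$ and $v$ is finite then $\|f\|_v=|a|_v\prod_{y\in Y}\max(1,|y|_v)$, by Gauss's lemma.

Let $Y,Y'\subset\Qb$ each have $D$ elements, and let $t>0$. We write $Y\equiv Y'\pmod{\fp^t}$ if, for each place $v$ of $\Qb$ above $\fp$, there are $f,g\in\Qb[X]$ of degree $D$, with sets of roots $Y$ and $Y'$, such that
\[
\|f\|_v=\|g\|_v=1\quad\text{and}\quad\|f-g\|_v\le|\pi|_v^t .
\]
This is an equivalence relation, because $f$ is determined by $Y$ up to a $v$-adic unit. We put $Y^k=\{y^k:y\in Y\}$.

If $f=\sum_ja_jX^j=a_D\prod_{y\in Y}(X-y)$ has $\|f\|_v=1$, then $f_q:=a_D^q\prod_{y\in Y}(X-y^q)$ satisfies
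\begin{equation}\label{eq:power}
\|f_q\|_v=1\quad\text{and}\quad\Big\|f_q-\sum_ja_j^qX^j\Big\|_v\le|p|_v .
\end{equation}
Indeed, for the elementary symmetric functions $s_k$ we have $s_k(y_1^q,\dots,y_D^q)-s_k(y_1,\dots,y_D)^q=pS$, where $S$ is symmetric, has integer coefficients, and has degree at most $q$ in each variable. Hence $a_D^qS\in\Z[a_0,\dots,a_D]$.

\begin{lemma}\label{lem:sets}
{\rm(a)} If $Y\equiv Y'\pmod{\fp^t}$ and $Y\cap Y'=\emptyset$, then $\iota(Y,Y')\ge tD(\log q)/d$.

{\rm(b)} If $Y\equiv Y'\pmod{\fp^{1/q}}$, and $Y^q$ and $Y'^q$ each have $D$ elements, then $Y^q\equiv Y'^q\pmod\fp$.
\end{lemma}

\begin{proof}
Fix $v\mid\fp$, and take $f=\sum a_jX^j$ and $g=\sum b_jX^j$ as in the definition. For $y'\in Y'$,
\[
|f(y')|_v=|(f-g)(y')|_v\le|\pi|_v^t\max(1,|y'|_v)^D .
\]
As $\|f\|_v=1$, this says that $\sum_{y\in Y}\iota_v(y,y')\ge t\log(1/|\pi|_v)$. Summing over $y'$ and using \eqref{eq:weight} gives (a). For (b) we have $|a_j^q-b_j^q|_v\le\max(|a_j-b_j|_v^q,|p|_v)\le|\pi|_v$, and we apply \eqref{eq:power}.
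\end{proof}

\section{Congruences in abelian extensions}

Let $G=\mathrm{Gal}(\Kab/K)$, and keep $\fp,p,q,\pi$ as above. Let $U^0$ be the group of units of $K_\fp$, and $U^u=1+\fp^u$ for integers $u\ge1$. Let $G^u\subset G$ be the image of $U^u$ under the local reciprocity map.

Then $G^0$ is the inertia group of every place above $\fp$, and $G^1$ is its Sylow pro-$p$ subgroup. For $u\ge1$ the quotient $G^u/G^{u+1}$ is killed by $p$, and each open subgroup of $G^0$ contains some $G^u$. We also fix an element $\sigma_\fp$ of the decomposition group that induces the $q$th power map on residue fields. It preserves $|\cdot|_v$ on $\Kab$ for every $v\mid\fp$.

Let $\mu_{p^\infty}$ be the group of $p$-power roots of unity, and let $\chi:G\to\Z_p^\times$ describe the action of $G$ on it. The index of $\chi(G^0)$ in $\Z_p^\times$ is at most the ramification index of $\fp$ over $p$, so
\begin{equation}\label{eq:index}
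[\Z_p^\times:\chi(G)]\le[\Z_p^\times:\chi(G^0)]\le d .
\end{equation}

\begin{lemma}\label{lem:local}
Let $u\ge0$, let $z\in\Kab$ be fixed by $G^{u+1}$, let $\tau\in G^u$ and let $v\mid\fp$.

{\rm(a)} If $|z|_v\le1$ then $|\tau z-z|_v\le|\pi|_v^{1/(q-1)}$.

{\rm(b)} If $u\ge1$ then $|\tau z-z|_v\le|\pi|_v^{1/q}|z|_v$.
\end{lemma}

\begin{proof}
We use Lubin--Tate theory \cite{LT}. The subfield of $K_\fp^{\mathrm{ab}}$ fixed by $U^{u+1}$ is $K_\fp^{\mathrm{ur}}(\lambda)$, where $\lambda$ is a primitive $\pi^{u+1}$-torsion point of a Lubin--Tate formal group. This field contains $z$. The element $\lambda$ is a uniformizer of it, with $|\lambda|_v=|\pi|_v^{1/((q-1)q^u)}$, and generates its ring of integers over that of $K_\fp^{\mathrm{ur}}$.

Lift $\tau$ to $U^u$. It then fixes $K_\fp^{\mathrm{ur}}$, and $\tau\lambda$ differs from $\lambda$, in the formal group, by a $\pi$-torsion point. Hence $|\tau\lambda-\lambda|_v\le|\pi|_v^{1/(q-1)}$, which gives (a).

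If $u\ge1$ then $\frac1{q-1}(1-q^{-u})\ge\frac1q$, so $|\tau\lambda/\lambda-1|_v\le|\pi|_v^{1/q}$. A non-zero $z$ is a power of $\lambda$ times a unit, and (a) applies to the unit. This gives (b).
\end{proof}

By an \emph{orbit} we mean the set of roots of an irreducible polynomial in $\Kab[X]$. Two orbits are equal or disjoint. The group $G$ acts on orbits through the coefficients of the polynomial, and this does not change the height of their elements. If $Z$ is an orbit then so are $Z^k$ and $\theta Z$, for $k\ge1$ and non-zero $\theta\in\Kab$.

\begin{lemma}\label{lem:frob}
Let $Z$ be an orbit with $\#Z^q=\#Z$, and suppose that $Z$ is fixed by a subgroup of $G^0$ of index at most $E$. Then $Z\equiv\sigma_\fp^{-1}Z^q\pmod{\fp^{1/E}}$.
\end{lemma}

\begin{proof}
The coefficients of the monic polynomial of $Z$ generate an extension $L/K$ in which $\fp$ has ramification index at most $E$. Given $v\mid\fp$, divide this polynomial by a largest coefficient to obtain $f=\sum a_jX^j\in L[X]$ with $\|f\|_v=1$. Each $\sigma_\fp a_j-a_j^q$ lies in $L$ and has absolute value less than $1$, so at most $|\pi|_v^{1/E}$. By \eqref{eq:power},
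\[
\|f-\sigma_\fp^{-1}f_q\|_v=\|\sigma_\fp f-f_q\|_v\le|\pi|_v^{1/E}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $Z$ be the orbit of $\alpha$, so that $\#Z=D$. We begin with a standard reduction (compare \cite{Rau}). The roots of unity $\zeta$ with $\zeta Z=Z$ form a finite group, of order $m$ say. Since all roots of unity lie in $\Kab$, this group contains every root of unity that is a ratio of two elements of $Z$. So $\alpha^m$ has degree $D/m$ over $\Kab$ and height $mh(\alpha)$, and the theorem for $\alpha^m$ implies the theorem for $\alpha$. We may therefore assume that
\begin{equation}\label{eq:primitive}
\text{no ratio of two distinct elements of $Z$ is a root of unity.}
\end{equation}
Then $\zeta(\tau Z)^k$ is an orbit with $D$ elements, each of height $kh(\alpha)$, for every root of unity $\zeta$, every $\tau\in G$ and every $k\ge1$.

\subsection{The action of inertia}

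\begin{proposition}\label{prop:dichotomy}
Let $E\ge2$ be an integer, and let $\fp$ be a prime of $K$ above $p>dE$, of norm $q$. Then at least one of the following holds.

{\rm(A)} There are $E$ distinct orbits that are pairwise congruent modulo $\fp$, each having $D$ elements of height $pq\,h(\alpha)$.

{\rm(B)} For some $\zeta\in\mu_{p^\infty}$ the orbit $\zeta Z$ is fixed by a subgroup of $G^0$ of index less than $E$.
\end{proposition}

\begin{proof}
Let $H$ be the group of those $\tau\in G^0$ for which $\tau Z=c(\tau)Z$ with some $c(\tau)\in\mu_{p^\infty}$. It is open in $G^0$. By \eqref{eq:primitive} the element $c(\tau)$ is unique, and so $c$ is a continuous cocycle:
\[
c(\sigma\tau)=c(\sigma)\cdot\sigma(c(\tau)).
\]
We shall use the following observation. For $\tau,\tau'\in G^0$ and $\zeta,\zeta'\in\mu_{p^\infty}$,
\begin{equation}\label{eq:distinct}
\text{if}\quad\zeta(\tau Z)^{pq}=\zeta'(\tau'Z)^{pq}\quad\text{then}\quad\tau H=\tau'H .
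\end{equation}
Indeed, some element of $\tau Z$ is then $\xi$ times an element of $\tau'Z$, with $\xi\in\mu_{p^\infty}$, and so the orbits $\tau Z$ and $\xi\,\tau'Z$ are equal.

\medskip\noindent\textbf{Case 1: $G^1\not\subset H$.} Let $u\ge1$ be maximal with $G^u\not\subset H$, and choose $\tau\in G^u\setminus H$. Then $\tau^p\in G^{u+1}\subset H$, so $1,\tau,\dots,\tau^{p-1}$ lie in distinct cosets of $H$. Put $t=\chi(\tau)$. Since $t\equiv1\pmod p$ and $p$ is odd,
\[
1+t+\dots+t^{p-1}=p\varepsilon\quad\text{with }\varepsilon\in\Z_p^\times .
\]
Now $c^{1/\varepsilon}$ is a continuous cocycle on $G^{u+1}$. By Hilbert's Theorem 90 there is a non-zero $\theta_0\in\Kab$ with $\sigma\theta_0=c(\sigma)^{1/\varepsilon}\theta_0$ for all $\sigma\in G^{u+1}$. Let $\theta=\prod_{i=0}^{p-1}\tau^i\theta_0$. As $G$ is abelian,
\[
\sigma\theta=c(\sigma)^p\,\theta\quad\text{for all }\sigma\in G^{u+1},
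\qquad\text{and}\qquad
\frac{\tau\theta}\theta=\frac{\tau^p\theta_0}{\theta_0}\in\mu_{p^\infty}.
\]
The first relation shows that the orbit $Y=\theta^{-1}Z^p$ is fixed by $G^{u+1}$. The second shows that
\[
Y_i:=\theta\cdot\tau^iY=\zeta_i(\tau^iZ)^p\quad\text{with }\zeta_i\in\mu_{p^\infty}\qquad(0\le i<p).
\]
Thus $\theta$, whose height we do not control, has cancelled.

Let $\sum_jb_jX^j$ be the monic polynomial of $Y$. That of $Y_i$ is $\sum_j\theta^{D-j}\tau^i(b_j)X^j$, and Lemma \ref{lem:local}(b) gives, for every $v\mid\fp$,
\[
|\theta^{D-j}\tau^i(b_j)-\theta^{D-j}b_j|_v\le|\pi|_v^{1/q}\,|\theta^{D-j}b_j|_v .
\]
Dividing by a largest coefficient, we see that $Y_i\equiv Y_0\pmod{\fp^{1/q}}$. By Lemma \ref{lem:sets}(b) the orbits $Y_i^q$ are pairwise congruent modulo $\fp$, and by \eqref{eq:distinct} they are distinct. As $p>E$, this proves (A).

\medskip
In the other two cases $G^1\subset H$. For $\sigma,\rho\in H$ the equality $c(\sigma\rho)=c(\rho\sigma)$ reads
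\begin{equation}\label{eq:sah}
c(\sigma)^{\chi(\rho)-1}=\frac{\sigma(c(\rho))}{c(\rho)},
\end{equation}
as in the proof of Sah's lemma.

\medskip\noindent\textbf{Case 2: $G^1\subset H$ and $[G^0:H]\ge E$.} By \eqref{eq:index} the index of $\chi(G^0)$ is prime to $p$, so there is $\rho\in G^1$ with $\chi(\rho)=1+p$. By \eqref{eq:sah} the orbit $Y=c(\rho)^{-1}Z^p$ is fixed by $H$, and hence by $G^1$.

Given $v\mid\fp$, divide the monic polynomial of $Y$ by a largest coefficient and apply Lemma \ref{lem:local}(a) with $u=0$. We find that $\tau Y\equiv Y\pmod{\fp^{1/q}}$ for all $\tau\in G^0$. As $\tau$ runs through representatives of $G^0/H$, the orbits $(\tau Y)^q$ are pairwise congruent modulo $\fp$ by Lemma \ref{lem:sets}(b), and distinct by \eqref{eq:distinct}. So (A) holds again.

\medskip\noindent\textbf{Case 3: $G^1\subset H$ and $[G^0:H]<E$.} By \eqref{eq:index} the index of $\chi(H)$ in $\Z_p^\times$ is at most $d(E-1)<p-1$. So there is $\rho\in H$ for which $\chi(\rho)-1$ is a $p$-adic unit. Let $\xi=c(\rho)^{1/(\chi(\rho)-1)}$. Then $c(\sigma)=\sigma\xi/\xi$ for all $\sigma\in H$, by \eqref{eq:sah}. Therefore $H$ fixes $\xi^{-1}Z$, which is (B).
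\end{proof}

\subsection{Choosing the primes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
x=d\log eD,\qquad E=\lceil2x\rceil+1,\qquad T=\lceil2Ex\rceil .
\]
Then $x\ge d\ge1$, so that $3\le E\le4x$ and $6\le T\le9x^2$.

For $y\ge17$ there are at least $y/\log y$ primes up to $y$ \cite{RS}. As $\log(4T^3)\le2T$, there are at least $2T^2$ primes up to $4T^3$, and at most $T^2$ of them are less than $2T^2$. So we may choose a set $\mathcal P$ of exactly $T^2$ primes $p$ with
\[
2T^2<p\le4T^3<(4x)^6 .
\]
These satisfy $p>dE$ and $\log p>\log(2T^2)>4$. For each $p\in\mathcal P$ choose \emph{any} prime $\fp$ of $K$ above $p$. Its norm $q$ is at most $Q:=(4x)^{6d}$.

\medskip\noindent\textbf{Step 1.} Suppose that (A) holds for one of these primes. Apply Lemma \ref{lem:det} to the $ED$ elements of the $E$ orbits, each with multiplicity one. By Lemma \ref{lem:sets}(a),
\[
\binom E2D\,\frac{\log q}d\ \le\ \frac{ED}2\log(ED)+E^2D^2pq\,h(\alpha).
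\]
Since $q>E\ge3$ we have
\[
\log(ED)\le(1+\log D)\log q=\frac xd\log q\le\frac{E-1}{2d}\log q ,
\]
so the first term on the right is at most half of the left side. Therefore
\[
Dh(\alpha)\ \ge\ \frac{(E-1)\log q}{4E\,dpq}\ \ge\ \frac2{3dpq}\ \ge\ (4x)^{-6d-7}.
\]

\medskip\noindent\textbf{Step 2.} Otherwise (B) holds for every $p\in\mathcal P$, with some $\zeta_p\in\mu_{p^\infty}$. The inertia group at $\fp$ fixes all roots of unity of order prime to $p$. So, after multiplying $\alpha$ by $\prod_{p\in\mathcal P}\zeta_p$, we may assume that for each of our primes $\fp$ the orbit $Z$ is fixed by a subgroup of index less than $E$ in the inertia group. This does not affect $h(\alpha)$, $D$ or \eqref{eq:primitive}.

Let $Z_\fp=\sigma_\fp^{-1}Z^q$. Its elements have height $qh(\alpha)$, and the norms $q$ are distinct, so $Z$ and the $T^2$ orbits $Z_\fp$ are pairwise disjoint. By Lemmas \ref{lem:frob} and \ref{lem:sets}(a),
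\[
\iota(Z,Z_\fp)\ge\frac{D\log(2T^2)}{dE}.
\]
Apply Lemma \ref{lem:det} with multiplicity $T$ on $Z$ and multiplicity one on each $Z_\fp$, so that $M=(T+T^2)D\le2T^2D$. Discarding non-negative terms on the left, we obtain
\[
\frac{T^3D\log(2T^2)}{dE}\ \le\ T^2D\log(2T^2D)+2T^2D\cdot(T+T^2Q)D\,h(\alpha).
\]
Here $\log(2T^2D)\le\frac xd\log(2T^2)\le\frac T{2dE}\log(2T^2)$, so once more the first term on the right is at most half of the left side. As $T+T^2Q\le2T^2Q$ and $dET\le36x^4$, we conclude that
\[
Dh(\alpha)\ \ge\ \frac{\log(2T^2)}{8dETQ}\ \ge\ \frac1{72x^4Q}\ \ge\ (4x)^{-6d-4}.
\]
In both steps we have reached the required bound.
\end{proof}

\section{Proof of Theorem \ref{thm:abelian}}

Now $\alpha\in\Kab$, and $\fp$ is any prime of $K$, possibly above $2$. Put $\gamma=(\log q)/d$.

\subsection{Removing the roots of unity}
Since $G$ now acts on $\alpha$ itself, we can replace Proposition \ref{prop:dichotomy} by a device used by Habegger \cite{Hab}.

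Let $p^*=p$ if $p$ is odd, and $p^*=4$ if $p=2$. By \eqref{eq:index}, $\chi(G)$ contains $1+p^*p^k\Z_p$ for some $k\ge0$ with $p^k\le d$. Choose $\rho\in G$ such that $\chi(\rho)$ is the integer $b=1+p^*p^k$, and let $\beta=\rho\alpha/\alpha^b$. Then
\begin{equation}\label{eq:beta}
0<(b-1)h(\alpha)\le h(\beta)\le(b+1)h(\alpha)\le3pd\,h(\alpha).
\end{equation}

\begin{lemma}\label{lem:nontorsion}
Let $\tau\in G$ with $\tau\beta\ne\beta$, and suppose that $|\tau\beta/\beta-1|_v<1$ for some $v\mid\fp$. Then $\tau\beta/\beta$ is not a root of unity.
\end{lemma}

\begin{proof}
With $z=\tau\alpha/\alpha$ we have $\tau\beta/\beta=\rho z/z^b$. If this is a root of unity then $h(z)=bh(z)$, so $z$ is a root of unity too. By the choice of $\rho$, the order of $\rho z/z^b$ is then prime to $p$. Such a root of unity reduces to $1$ at $v$ only if it equals $1$.
\end{proof}

\subsection{The lower bound}

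\begin{proof}[Proof of Theorem \ref{thm:abelian}]
We claim that either $h(\beta)\ge\gamma/(4q)$, or there is $y\in K(\beta)$, non-zero and not a root of unity, with
\begin{equation}\label{eq:y}
h(y)\le2q\,h(\beta)\quad\text{and}\quad\iota(y,1)\ge\gamma/2 .
\end{equation}

If $G^1$ moves $\beta$, let $u\ge1$ be maximal such that some $\tau\in G^u$ moves it, and put $y=(\tau\beta/\beta)^q$. Lemma \ref{lem:local}(b) gives $|y-1|_v\le|\pi|_v$ for all $v\mid\fp$, and the claim follows from \eqref{eq:weight} and Lemma \ref{lem:nontorsion}.

If $G^1$ fixes $\beta$, then $\fp$ has ramification index at most $q-1$ in $K(\beta)$. Let $S$ be the set of places $v\mid\fp$ of $K(\beta)$ with $|\beta|_v=1$. If $S$ contributes at most half of the sum \eqref{eq:weight}, then
\[
2h(\beta)=\sum_vn_v\big|\log|\beta|_v\big|\ge\frac\gamma{2(q-1)},
\]
which gives the first alternative. Otherwise we take $y=(\tau\beta/\beta)^q$ if some $\tau\in G^0$ moves $\beta$, and $y=\sigma_\fp\beta/\beta^q$ if not. For $v\in S$ we have $|y-1|_v\le|\pi|_v$: in the first case by Lemma \ref{lem:local}(a), and in the second because $\fp$ is unramified in $K(\beta)$. Moreover $y$ is not a root of unity: in the first case by Lemma \ref{lem:nontorsion}, and in the second because $h(y)\ge(q-1)h(\beta)$. This proves the claim.

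Suppose that \eqref{eq:y} holds. For $j\ne k$ we have $\iota_v(y^j,y^k)\ge\iota_v(y,1)$ at every finite place. Applying Lemma \ref{lem:det} to $1,y,\dots,y^{m-1}$, each with multiplicity one, gives
\[
\binom m2\frac\gamma2\le\frac m2\log m+m\binom m2h(y).
\]
Take $m=20d^2$. Then
\[
\frac{\log m}{m-1}\le\frac{3d}{19d^2}<\frac{\log2}{4d}\le\frac\gamma4 ,
\]
and so $h(y)\ge\gamma/(80d^2)$. Thus $h(\beta)\ge\gamma/(160qd^2)$ under either alternative, and \eqref{eq:beta} gives the first bound of the theorem.

Finally take $\fp$ above $2$, so that $q=2^f$ with $1\le f\le d$. Since $f2^{-f}\ge d2^{-d}$,
\[
h(\alpha)\ \ge\ \frac{\log2}{960\,d^3\,2^d}\ >\ \frac1{1400\,d^3\,2^d}.\qedhere
\]
\end{proof}

\end{document}
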